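\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of the variational principle for locally compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof that, for any continuous
map of a locally compact separable metrizable space, the
topological entropy is both the supremum of the measure entropies
and the minimum of the Bowen entropies. The map need not be proper.
We embed it in a compact system whose only new ergodic measure sits
on a fixed point, and we bound measure entropy by Bowen entropy
through a single refinement of partitions.
\end{abstract}

\section{Introduction}

For a continuous map $T$ of a compact metric space $(X,d)$, three
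numbers are known to agree: the entropy $h(T)$ defined from open
coverings by Adler, Konheim and McAndrew \cite{akm}, the entropy
$h_d(T)$ defined from the metric by Bowen \cite{bowen}, and the
supremum of the entropies $h_\mu(T)$ of the invariant
probabilities. The standard proof of this variational principle is
due to Misiurewicz \cite{misiurewicz}.

When $X$ is only locally compact, $h_d(T)$ varies with $d$, and
Handel and Kitchens \cite{handel} identified its infimum with the
supremum of the measure entropies. Patr\~ao \cite{patrao} defined
$h(T)$ in this setting by means of admissible coverings and
obtained, in his Theorem 3.2,
\[
\sup_\mu h_\mu(T) = h(T) = \min_d h_d(T),
\]
the minimum being attained at every admissible metric. His proof
extends $T$ to the one point compactification $\widetilde X$, so it
requires $T$ to be proper. It quotes the compact variational
principle, and it takes the inequality $h_\mu(T) \le h_d(T)$ from
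\cite{handel}.

Caldas and Patr\~ao \cite{caldas} later removed properness. They
embed $T$ in the full shift on $\widetilde X^{\mathbb N}$. The
entropy of that shift does not depend on $T$, so the compact theorem
says nothing useful about it. Instead they adapt the proof of
Misiurewicz, working with a pseudometric, special partitions and
measures of mass at most one.

Two observations make the present proof shorter. The first is that
the sequences which follow $T$ from the moment they enter $X$ form a
\emph{closed} subset $Z$ of $\widetilde X^{\mathbb N}$, and that
every invariant probability on $Z$ lives on $X$ and one fixed point.
The inequality $h(T) \le \sup_\mu h_\mu(T)$ then follows at once
from its compact case, whether or not $T$ is proper. The second is
that $h_\mu(T) \le h_d(T)$ follows directly from the subadditivity
of the entropy of partitions, with no use of powers of $T$,
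conditional entropy or ergodic decomposition. The theorem becomes
one closed chain of inequalities, and the two-sided comparisons of
Propositions 2.2 and 2.3 of \cite{patrao} are not needed. Only one
half of the compact variational principle enters, and we include its
proof.

Several ingredients have earlier sources. Compactifying a space of
orbits in order to measure entropy is an idea used by Friedland (see
Section 3 of \cite{friedland}), and $Z$ is the path space of a
closed relation, as in \cite{miller}. The embedding of $X$, and the
remark that the points which enter $X$ from outside form a null set,
are in \cite{caldas}. Lemma \ref{compact} and its proof are those of
\cite{misiurewicz}, as is the approximation of a partition by compact
sets in Proposition \ref{lower}. The way errors are recorded in that
proposition is borrowed from the usual proof of Fano's inequality
\cite{cover}. It takes the place of the counting of Hamming balls
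found in \cite{katok} and, for nonergodic measures, in
\cite{carrasco}.

The second section contains the topological inequalities and the
third one completes the proof. In the last section we recover the
application made in \cite{patrao} and comment on the definition of
admissible metric.

\section{Admissible metrics and the space of orbits}

Throughout, $X$ is a nonempty locally compact separable metrizable
space, $T : X \to X$ is a continuous map, and all metrics are
compatible with the topology. The one point compactification
$\widetilde X = X \cup \{\infty\}$ is compact and metrizable, the
point $\infty$ being isolated if $X$ is compact.

For coverings $\alpha$ and $\beta$, let $\alpha \vee \beta$ consist
of the sets $A \cap B$ with $A \in \alpha$ and $B \in \beta$, put
\[
\alpha^n = \alpha \vee T^{-1}\alpha \vee \dots \vee T^{-(n-1)}\alpha,
\]
and let $N(\alpha)$ be the least size of a subcovering of $\alpha$.
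A finite open covering is \emph{admissible} if each of its members
has compact closure or compact complement. Some member then has
compact complement: if all the closures are compact, so is $X$, and
any member will do. The \emph{topological entropy} is
\[
h(T) = \sup_{\alpha \text{ admissible}} h(T,\alpha),
\qquad
h(T,\alpha) = \lim_{n\to\infty} \frac1n \log N(\alpha^n),
\]
where the limit exists by subadditivity.

Given a metric $d$, put $d_n(x,y) = \max_{0 \le i < n} d(T^ix,T^iy)$.
Let $G_n(\varepsilon,Y)$ be the least number of open $d_n$-balls of
radius $\varepsilon$ needed to cover $Y \subset X$, and let
\[
h_d(T,Y) = \sup_{\varepsilon>0}\, \limsup_{n\to\infty}
\frac1n \log G_n(\varepsilon,Y).
\]
The \emph{Bowen entropy} $h_d(T)$ is the supremum of $h_d(T,K)$ over
the compact sets $K \subset X$. It is at most $h^d(T) = h_d(T,X)$.

A totally bounded metric is \emph{admissible} if it has the
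following two properties.
\begin{itemize}
\item[(1)] Whenever $0<a<b$ and the balls $B(x_1,\delta), \dots,
B(x_k,\delta)$ cover $X$ for all $\delta \in (a,b)$, they form an
admissible covering for some $\delta \in (a,b)$.
\item[(2)] Each admissible covering has a Lebesgue number.
\end{itemize}
Total boundedness is not listed in the definition of \cite{patrao},
but it is used there, in the proof of Proposition 2.2, when a finite
generator of $X$ is chosen. Section \ref{linear} shows that it
cannot be omitted.

\begin{proposition}\label{admissible}
The restriction to $X$ of any metric on $\widetilde X$ is
admissible. Every admissible metric $d$ satisfies $h^d(T) \le h(T)$.
\end{proposition}

\begin{proof}
A metric $d$ on $\widetilde X$ is totally bounded on $X$. If
$x \in X$ and $\delta \ne d(x,\infty)$, one of the compact sets
$\{y \in \widetilde X : d(x,y) \le \delta\}$ and
$\{y \in \widetilde X : d(x,y) \ge \delta\}$ lies in $X$. So the ball
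$B(x,\delta)$ of $X$ has compact closure or compact complement,
which gives (1). Adding $\infty$ to a member with compact complement
turns an admissible covering into an open covering of
$\widetilde X$, which gives (2).

Now let $d$ be any admissible metric and let $\varepsilon>0$.
Finitely many balls of radius $\varepsilon/4$ cover $X$, so by (1)
there is an admissible covering $\alpha$ by balls of radius less
than $\varepsilon/2$. A member of $\alpha^n$ lies in the $d_n$-ball
of radius $\varepsilon$ about any of its points. Hence
$G_n(\varepsilon,X) \le N(\alpha^n)$ for all $n$, and
$h^d(T) \le h(T)$.
\end{proof}

We now define the \emph{space of orbits}
\[
Z = \bigl\{ (z_0,z_1,\dots) \in \widetilde X^{\mathbb N} :
z_{i+1} = Tz_i \text{ whenever } z_i \ne \infty \bigr\}
\]
and let $S : Z \to Z$ be the shift. Thus $Z$ consists of the fixed
point $p = (\infty,\infty,\dots)$ and of the sequences
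$(\infty,\dots,\infty,x,Tx,T^2x,\dots)$ with $x \in X$, where the
initial block may be empty. The map $x \mapsto (x,Tx,T^2x,\dots)$ is
a homeomorphism of $X$ onto the open subset $\{z_0 \ne \infty\}$ of
$Z$, with inverse $z \mapsto z_0$. We identify $X$ with this subset,
so that $S|_X = T$.

\begin{proposition}\label{orbits}
The space $Z$ is compact and metrizable, and $h(T) \le h(S)$.
\end{proposition}

\begin{proof}
Since $X$ is open in $\widetilde X$ and $T$ is continuous, each set
$\{z : z_i \in X,\ z_{i+1} \ne Tz_i\}$ is open in the compact
metrizable space $\widetilde X^{\mathbb N}$. The complement of their
union is $Z$, which is therefore compact.

An admissible covering $\alpha$ of $X$ has a member $X \setminus K$
with $K$ compact. Replacing it by $Z \setminus K$ gives a finite
open covering $\beta$ of $Z$. Since $S|_X = T$, each member of
$\beta^n$ meets $X$ in a member of $\alpha^n$. Hence
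$N(\alpha^n) \le N(\beta^n)$, and $h(T,\alpha) \le h(S)$.
\end{proof}

\section{The variational principle}

All measures below are Borel probabilities and all partitions are
finite and Borel. Put $\phi(t) = -t\log t$, with $\phi(0)=0$, and
$H_\mu(\mathcal A) = \sum_{A \in \mathcal A} \phi(\mu(A))$. We use
four elementary consequences of the concavity of $\phi$ (see
\cite{walters}): $H_\mu(\mathcal A)$ is at most
$\log \#\mathcal A$, it is concave in $\mu$, it does not decrease
when $\mathcal A$ is refined, and
$H_\mu(\mathcal A \vee \mathcal B) \le
H_\mu(\mathcal A) + H_\mu(\mathcal B)$.
The \emph{entropy of a $T$-invariant measure} $\mu$ is
\[
h_\mu(T) = \sup_{\mathcal A}\, \lim_{n\to\infty}
\frac1n H_\mu(\mathcal A^n).
\]
Suprema over measures run over the invariant ones, and are taken to
be zero if there are none.

We first check that the points added to $X$ carry no entropy.

\begin{lemma}\label{measures}
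Every $S$-invariant measure $\nu$ on $Z$ satisfies
$h_\nu(S) \le \sup_\mu h_\mu(T)$.
\end{lemma}

\begin{proof}
The sets $X \subset S^{-1}X \subset S^{-2}X \subset \cdots$ all have
the same measure $a$, and their union is $Z \setminus \{p\}$. So
$\nu(X) = a$ and $\nu(\{p\}) = 1-a$. If $a=0$, then $h_\nu(S)=0$.
Otherwise $\nu = a\mu + (1-a)\delta_p$ for a measure $\mu$ on $X$,
which is invariant because $\nu$ and $\delta_p$ are. If
$\mathcal B$ is a partition of $Z$ and $\mathcal A$ is its trace on
$X$, then
\[
H_\nu(\mathcal B^n)
\le H_\nu\bigl(\mathcal B^n \vee \{X, Z \setminus X\}\bigr)
= aH_\mu(\mathcal A^n) + \phi(a) + \phi(1-a)
\]
for all $n$. Hence $h_\nu(S) \le h_\mu(T)$.
\end{proof}

The next lemma is one half of the compact variational principle. A
reader who grants that principle, as \cite{patrao} does, may skip
the proof, which is the argument of Misiurewicz.

\begin{lemma}\label{compact}
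A continuous map $S$ of a compact metric space $(Z,\rho)$ satisfies
$h(S) \le \sup_\nu h_\nu(S)$.
\end{lemma}

\begin{proof}
Let $\beta$ be a finite open covering and choose $\varepsilon>0$ so
that every ball of radius $\varepsilon$ lies in a member of $\beta$.
Let $E_n$ be a maximal set of points at mutual $\rho_n$-distance at
least $\varepsilon$. It is finite by compactness. The $\rho_n$-balls
of radius $\varepsilon$ about its points cover $Z$, and each lies in
a member of $\beta^n$, so $N(\beta^n) \le \#E_n$. Let $\sigma_n$ be
the uniform measure on $E_n$, and let $\nu$ be the weak limit of a
subsequence of
\[
\nu_n = \frac1n \sum_{i=0}^{n-1} S^i_*\sigma_n .
\]
It is invariant, since $\|S_*\nu_n - \nu_n\| \le 2/n$.

Only countably many spheres about a given point have positive
measure. So we can cover $Z$ by finitely many balls of radius less
than $\varepsilon/2$ with $\nu$-null boundaries. Making them
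disjoint gives a partition $\mathcal B$ whose members have
$\nu$-null boundaries. Each member of $\mathcal B^n$ contains at
most one point of $E_n$. Fix $q \ge 1$. For $0 \le r < q$, the
interval $[0,n)$ is covered by $[0,r)$ and the intervals $[i,i+q)$
with $0 \le i < n$ and $i \equiv r \pmod q$. Therefore
\[
\log \#E_n = H_{\sigma_n}(\mathcal B^n)
\le q\log\#\mathcal B +
\sum_{0 \le i<n,\ i \equiv r} H_{S^i_*\sigma_n}(\mathcal B^q).
\]
Summing over $r$ and using concavity, we obtain
\[
\frac qn \log N(\beta^n)
\le \frac{q^2}{n}\log\#\mathcal B + H_{\nu_n}(\mathcal B^q).
\]
The members of $\mathcal B^q$ also have $\nu$-null boundaries,
because $S$ is continuous and preserves $\nu$. So the limit along
the subsequence gives $q\,h(S,\beta) \le H_\nu(\mathcal B^q)$. As
this holds for all $q$, we get $h(S,\beta) \le h_\nu(S)$.
\end{proof}

It remains to compare measures with metrics.

\begin{proposition}\label{lower}
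For every $T$-invariant measure $\mu$ and every metric $d$ on $X$,
we have $h_\mu(T) \le h_d(T)$.
\end{proposition}

\begin{proof}
Fix a partition $\mathcal A = \{A_1,\dots,A_k\}$ and $\eta>0$. Since
$\phi$ is continuous and vanishes at $0$ and $1$, there is
$\delta>0$ such that any partition into $k+1$ sets, one of which has
measure greater than $1-2\delta$, has entropy less than $\eta$. As
$X$ is metrizable and $\sigma$-compact, $\mu$ is inner regular, so
there are compact sets $K_j \subset A_j$ whose union $K$ has
$\mu(K) > 1-\delta$. Choose $\varepsilon>0$ so that points in
different sets $K_j$ are at distance at least $2\varepsilon$.

Given $n$, cover $K$ by $G_n(\varepsilon,K)$ open $d_n$-balls of
radius $\varepsilon$. Intersect them with $K$, make them disjoint
and add $X \setminus K$, to obtain a partition $\mathcal Q$ of $X$.
For $0 \le i < n$, put $D_i = K \cap T^{-i}K$ and
\[
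\mathcal E_i = \bigl\{ D_i,\ (T^{-i}A_1) \setminus D_i,\ \dots,\
(T^{-i}A_k) \setminus D_i \bigr\}.
\]
By invariance $\mu(D_i) > 1-2\delta$, so $H_\mu(\mathcal E_i) < \eta$.

The partition $\mathcal Q \vee \mathcal E_i$ refines
$T^{-i}\mathcal A$. Outside $D_i$ this is clear. If $x,y \in D_i$
lie in the same member of $\mathcal Q$, then $T^ix$ and $T^iy$ are
points of $K$ at distance less than $2\varepsilon$, so they lie in
the same $K_j \subset A_j$. Consequently
\[
H_\mu(\mathcal A^n)
\le H_\mu(\mathcal Q \vee \mathcal E_0 \vee \dots \vee \mathcal E_{n-1})
\le \log\bigl(G_n(\varepsilon,K)+1\bigr) + n\eta .
\]
Thus $\lim \frac1n H_\mu(\mathcal A^n) \le h_d(T) + \eta$, where
$\eta$ and $\mathcal A$ are arbitrary.
\end{proof}

\begin{theorem}\label{main}
For every continuous map $T$ of a locally compact separable
metrizable space $X$,
\[
\sup_\mu h_\mu(T) = h(T) = \min_d h_d(T).
\]
Every admissible metric $d$ attains the minimum and satisfies
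$h^d(T) = h(T)$.
\end{theorem}

\begin{proof}
Admissible metrics exist by Proposition \ref{admissible}. If $d$ is
any of them, the five results above give, in their order,
\begin{align*}
h_d(T) \le h^d(T) \le h(T) \le h(S)
&\le \sup_\nu h_\nu(S) \\
&\le \sup_\mu h_\mu(T) \le \inf_{d'} h_{d'}(T) \le h_d(T),
\end{align*}
except that Lemma \ref{compact} is applied before Lemma
\ref{measures}. Hence all these numbers are equal.
\end{proof}

In \cite{caldas}, $h(T)$ is defined using all open coverings that
have some member with compact complement. Such a covering has a
finite subcovering containing that member, whose entropy is no
smaller, and the proof of Proposition \ref{orbits} applies to this
subcovering. So that definition gives a number between $h(T)$ and
$h(S)$, and Theorem \ref{main} holds for it too.

\section{Topological entropy of linear maps}\label{linear}

This section is not needed for Theorem \ref{main}. The following
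application is proved in \cite{patrao} for isomorphisms and in
\cite{caldas} in general.

\begin{proposition}\label{zero}
A linear map $T$ of a finite dimensional real vector space has
$h(T)=0$.
\end{proposition}

\begin{proof}
In a complex generalized eigenspace of $T$, an orbit is eventually
zero or has the form $\lambda^n P(n)$, with $P$ a vector valued
polynomial. Hence every orbit of $T$ is bounded or tends to
infinity. By Poincar\'e recurrence, any invariant measure $\mu$ is
carried by the invariant subspace $W$ of vectors with bounded orbit.
The norm $\|v\| = \sup_{n \ge 0}|T^nv|$ on $W$ defines a metric with
$d_n = d$ for all $n$, so $h_d(T|_W)=0$. Proposition \ref{lower}
gives $h_\mu(T)=0$, and Theorem \ref{main} gives $h(T)=0$.
\end{proof}

As in \cite{patrao}, the same follows for an automorphism of a
connected and simply connected nilpotent Lie group, since the
exponential map conjugates it to its differential.

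Finally, we explain why admissible metrics must be understood to be
totally bounded. The Euclidean metric $d$ on $\mathbb R$ satisfies
(1) vacuously, since finitely many balls never cover $\mathbb R$. It
also satisfies (2), since one member of an admissible covering
contains the complement of an interval $[-R,R]$, and Lebesgue's
lemma takes care of the balls centered in $[-R-1,R+1]$. However, for
$Tx = 2x$ we have $d_n = 2^{n-1}d$, so $h_d(T) = \log 2$, while
$h(T)=0$ by Proposition \ref{zero}. Thus (1) and (2) alone do not
force a metric to attain the minimum.

\end{document}
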